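# Interview Hoarding in Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doctors and hospitals decide whom to interview before a clearinghouse matches them. When these decisions are naive, unequal interview capacities on the two sides can leave half of all positions vacant, however large the capacities are. We study the same process when the decisions are strategic and interviews are informative. Beliefs about each pair are arbitrary, and doctors have uncertain outside options. We show that in a thick market, every equilibrium is almost stable. If an interview costs at most $c$ and each agent can take at least $k$ of them, instability per agent is at most of order $\sqrt{c+1/k}$, up to a logarithm and a term that vanishes with thickness. The bound does not depend on how unequal the capacities are, and the square root cannot be improved. Without thickness, the conclusion holds apart from a bounded number of pairs per hospital.

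## 1. Introduction

The case for using Deferred Acceptance (DA) in the market for medical residents is that it produces a stable matching. The clearinghouse, however, only matches pairs who have interviewed, and interviews are arranged by the participants themselves. Whether the market as a whole is stable therefore depends on a decentralized first phase.

Manjunath and Morrill (2021) show that this phase can go badly wrong. When doctors can accept more interviews and hospitals cannot offer more, sought-after doctors hoard interviews that they do not use. Under common preferences, the match is stable only if the two sides have equal capacities or nearly everyone meets everyone. Their agents, though, know their preferences and schedule interviews without regard to their chances of matching. They note that strategic analysis has been tractable only under severe restrictions on preferences. This leaves a basic question open. Can self-interested agents, each taking a limited number of interviews, be relied on to arrange the interviews that a stable match needs?

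We show that they can, under two conditions. First, each doctor has an uncertain outside option, such as another specialty or a research post. Second, the market is thick, meaning that the typical doctor has many close substitutes ex ante. Beyond this, the distribution of what any pair learns from an interview is arbitrary.

We measure instability by the total subsidy needed to remove all blocking pairs, including pairs who never met. Suppose that an interview costs at most $c$, that everyone can take at least $k$ interviews, and let $\lambda=c+2/k$. Then in **every** equilibrium, expected instability per agent is

$$O\Big(\sqrt{\lambda\log(1/\lambda)}\Big)$$

plus a term that vanishes as the market becomes thick (Theorem 2). The bound is uniform over the size of the market and the number of kinds of agents in it. Only the smallest capacity enters. In particular, the bound holds when doctors accept every invitation, which is the most favorable case for hoarding.

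This follows from a result that does not require thickness (Theorem 1). In every equilibrium, agents can be assigned utility standards which they nearly attain, and each hospital has only a bounded number of doctors with whom it could plausibly beat both standards. If agents take one another's payoffs as given when they value an interview, these exceptions are harmless, and thickness can be dropped (Theorem 3). Examples show that the square root is tight and that neither of our two conditions can simply be removed (Proposition 2).

Our results do not say that capacities are irrelevant to who gets which position. They concern stability. They are also asymptotic, and our constants are too large to guide the choice of a particular cap. What they show is that the persistent instability caused by unequal capacities comes from naive scheduling. Under our conditions it does not survive strategic behavior.

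### 1.1 Related Literature

Earlier equilibrium analyses of interviewing concern particular preference structures. Lee and Schwarz (2017) study ex ante identical agents and show that the overlap among interviews affects employment. Kadam (2015) studies interview capacities under common preferences. Beyhaghi and Tardos (2021) and Skancke (2021) study limits on interviews in symmetric markets. Cole and Jangir (2025) construct an approximate equilibrium for most doctors in a random utility model with non-strategic hospitals. To our knowledge, no earlier result bounds the instability of all equilibria under general preferences.

A second literature prescribes the interviews. Echenique, Gonzalez, Wilson, and Yariv (2022) take them to be a stable many-to-many matching. Ashlagi, Chen, Roghani, and Saberi (2025) reach an interim stable matching with polylogarithmically many interviews per agent when agents agree ex ante on the ranking of the other side. Allman, Ashlagi, Saberi, and Yu (2025) obtain exact and approximate interim stability from signaling in tiered random markets. Babaioff, Gil, and Romm (2026) need only a constant number of adaptive interviews per agent when one side is ex ante indifferent. Our guarantee is approximate, but it allows arbitrary priors and requires no one to follow a prescribed schedule.

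Lauermann and Nöldeke (2014) ask a parallel question in a search model. They find that equilibria need not approach stability as frictions vanish if there are multiple stable matchings. Multiplicity is also behind two of our counterexamples.

We borrow several tools. Our equilibrium notion adapts the pairwise stability of Jackson and Wolinsky (1996), and our existence argument is in the spirit of Bich and Morhaim (2020). Measuring instability by subsidies follows Jagadeesan, Wei, Wang, Jordan, and Steinhardt (2021). Following a rejection chain while revealing preferences only as needed is standard (Immorlica and Mahdian, 2005; Kojima and Pathak, 2009; Ashlagi, Kanoria, and Leshno, 2017), and Agarwal and Cole (2023) study one hospital through a truncated run of DA. Schwartz and Song (2024) obtain concentration of stable matchings by bounding the effect of changing one agent, under limited heterogeneity of preferences.

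### 1.2 Motivating Example

There are $n$ doctors and $n$ hospitals. Every doctor values hospital $h_j$ at $1-j/(2n)$, and every hospital values doctor $d_j$ at $1-j/(2n)$. Each doctor's outside option is $0$ with probability $0.8$, is $1$ with probability $0.1$, and is otherwise uniform on $[0,1]$. Hospitals can hold $l$ interviews and doctors can accept $2l$, where $2l$ divides $n$.

With naive scheduling, the interviews form complete blocks:

| Doctors | Interview with |
|---|---|
| $d_1,\dots,d_l$ | $h_1,\dots,h_{2l}$ |
| $d_{l+1},\dots,d_{2l}$ | $h_{2l+1},\dots,h_{4l}$ |
| $\vdots$ | $\vdots$ |
| $d_{n/2+1},\dots,d_n$ | no one |

We make three observations.

1. Half of the doctors have no interviews and at least half of the positions stay vacant, whatever $l$ is. Removing all blocking pairs takes an expected subsidy of at least $1/10$ per agent.
2. This is not an equilibrium. Hospital $h_{l+1}$ never fills its position. It would gladly replace one of its interviews with an invitation to $d_n$, who would accept.
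3. In general, an agent with $k$ interviews has one that is worth only about $1/k$. So in equilibrium, one expects each pair who do not meet to be unlikely to block.

The third observation falls well short of stability. There are $n^2$ pairs, and $n$ blocking pairs are enough to involve the whole market. Each pair could be unlikely to block while every agent is likely to be in some blocking pair. This can happen if an agent tends to do badly just when her potential partners do well, and competition produces correlation of exactly that sign. Our main task is to show that outside options limit this correlation, whatever the preferences and the interviews are.

## 2. The Model

A **market** has a finite set $D$ of **doctors** and a finite set $H$ of **hospitals**, each with one position. Let $N=|D|+|H|$. Each pair $e=(d,h)$ has **values** $(u_e,v_e)\in[0,1]^2$, which $d$ and $h$ respectively receive if they are matched. Values are independent across pairs, with arbitrary and commonly known distributions. A pair learns its values by interviewing. Degenerate distributions give the case of complete information.

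A vacant hospital receives $0$. An unmatched doctor $d$ receives her **outside option** $r_d\in[0,1]$, which she learns after interviews are scheduled and before the match. Outside options are independent of one another and of the values. We assume that for some $\eta>0$ and every doctor $d$,

$$\Pr(r_d=1)\ge\eta\quad\text{and}\quad\Pr(y\le r_d<y')\ge\eta\,(y'-y)\quad\text{for }0\le y\le y'\le 1.\tag{1}$$

The example in Section 1.2 has $\eta=1/10$. A partner is **acceptable** if strictly better than remaining unmatched. Each agent breaks ties among partners by a fixed order.

There are two phases.

**Phase 1.** The agents form an **interview matching** $\nu\subseteq D\times H$. We write $\nu(i)$ for the interviews of agent $i$. Doctor $d$ can take at most $\kappa_d$ interviews and hospital $h$ at most $\iota_h$. Capacities may be infinite, and all are at least $k\ge1$. Each interview costs each of its two parties an amount in $[0,c]$, which may depend on the pair. The **friction** of the market is $\lambda=c+2/k$.

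**Phase 2.** Doctor-proposing DA is run on the true preferences, restricted to $\nu$. We denote its outcome by $\mu(\nu)$ and the resulting payoffs, before costs, by $U_d(\nu)$ and $V_h(\nu)$. We write $\bar V_h(\nu)$ for the payoff of $h$ under hospital-proposing DA. We omit the argument when it is $\nu$.

To allow for mixed strategies, we define a **plan** to be a random interview matching $\nu$ that respects capacities, is independent of values and outside options, and is such that the sets $\nu(h)$ are independent across hospitals. Every deterministic interview matching that respects capacities is a plan.

A pair $(d,h)$ **deviates** by interviewing whenever the plan does not have them interview. To make room, either of them who is at capacity cancels one other interview, chosen as a function of that agent's own interviews. A plan is **pairwise stable** if no deviation strictly raises the expected payoffs of both agents, net of costs. Agents anticipate the full effect of a deviation on the final match. A plan is **voluntary** if no agent gains by cancelling a given interview whenever it is scheduled. Our bounds use only pairwise stability. The equilibria that we construct are also voluntary.

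**Proposition 1.**

(a) *Suppose doctors have no costs and unlimited capacities. Every Nash equilibrium of the game in which hospitals simultaneously choose whom to interview is a voluntary, pairwise stable plan.*

(b) *Suppose capacities are replaced by limits $k_i\ge k$ on each agent's expected number of interviews. There are per-interview fees $\varphi_i\in[0,2/k]$, and a plan that respects the limits and is voluntary and pairwise stable once the fees are added to the costs. The fee is zero for any agent whose limit does not bind.*

The proof is in Appendix A. Part (a) gives existence in the benchmark case of virtual interviews. Part (b) gives existence when there are only costs, and when caps are enforced by fees. In the latter case the friction is still at most $c+2/k$. We do not prove existence under binding hard caps on both sides. There, our results apply to whichever pairwise stable plans exist.

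We next say when a pair who did not meet should count as blocking. Fix $p\in(0,1]$. Call $(a,b)$ **plausible** for the pair $e$ if $\Pr(u_e\ge a,\ v_e\ge b)\ge p$. The **instability** $I$ of an outcome is the least total $\sum_i s_i$ of nonnegative subsidies such that, for every $(d,h)\notin\nu$ and every $(a,b)$ that is plausible for it,

$$U_d+s_d\ge a\quad\text{or}\quad V_h+s_h\ge b .$$

Pairs in $\nu$ never block, since DA is stable. The definition covers three familiar notions.

- Under complete information, $I=0$ means that the match is stable for the true preferences.
- If $u_e$ and $v_e$ are independent and symmetrically distributed, their means are plausible for $p=1/4$. Then $I$ bounds the subsidy needed for interim stability, where pairs who did not meet use expected values.
- If $(u_e-\gamma,v_e-\gamma)$ is plausible for every pair and every realization, then a subsidy of $I+\gamma N$ gives stability for the true values of all pairs, including values that were never learned. For independent uniform values, $p=\gamma^2$ suffices.

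If $I\le\varepsilon N$, then after removing at most $\sqrt\varepsilon N$ agents, no remaining pair has plausible values that give both a gain of more than $\sqrt\varepsilon$.

We write $\nu+e$ and $\nu-e$ for adding and deleting an interview, and $\nu-i$ for deleting all interviews of agent $i$. We use the following classical facts (Roth and Sotomayor, 1990, Chapters 2 and 4).

- **(F1)** Among the matchings that are stable for $\nu$, $U_d$ is the best payoff of $d$, while $V_h$ and $\bar V_h$ are the worst and best payoffs of $h$. All these matchings match the same agents.
- **(F2)** Deleting all interviews of a hospital weakly lowers every $U_d$. Deleting all interviews of a doctor weakly raises $U_d$ for every other doctor and weakly lowers every $V_h$ and $\bar V_h$.
- **(F3)** Deleting some of $d$'s own interviews does not raise $U_d$. Deleting some of $h$'s own interviews does not raise $\bar V_h$. This follows from strategy-proofness for the proposing side.
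- **(F4)** The outcome of DA does not depend on the order of proposals. In particular, adding one doctor starts a single rejection chain, which leaves at most one previously matched doctor unmatched.

A matching that is stable for $\nu$ and does not use $e$ is also stable for $\nu-e$. With (F1), this gives one more fact.

- **(F5)** If $e=(d,h)\in\nu$, $u_e>U_d(\nu-e)$, and $v_e>\bar V_h(\nu-e)$, then $e\in\mu(\nu)$.

## 3. Stability Under Strategic Interviewing

For an integer $K\ge1$, let

$$\alpha=\frac1{p\eta}\Big(\lambda+\frac{8}{\eta\sqrt K}\Big),\qquad \Phi_K=3\sqrt{\alpha\Big(1+\log\frac1{\eta\alpha}\Big)},$$

with $\Phi_K=1$ if $\alpha>1$. For fixed $p$ and $\eta$, as $K$ grows, $\Phi_K$ tends to a quantity of order $\sqrt{\lambda\log(1/\lambda)}$. We write $y^+=\max\{y,0\}$.

**Theorem 1.** *For every market, every pairwise stable plan, and every $K\ge 1$, there are nonrandom standards $t_i\in[0,1]$, one for each agent, such that:*

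(i) $\displaystyle \mathbb E\Big[\sum_{d}(t_d-U_d)^++\sum_h(t_h-V_h)^+\Big]\le N\Phi_K$;

(ii) *for each hospital $h$, there are at most $K$ doctors $d$ such that $(d,h)$ has a plausible $(a,b)$ with $a>t_d$ and $b>t_h$.*

*That is, after setting aside at most $K$ pairs per hospital, expected instability is at most $N\Phi_K$.*

We call the pairs in (ii) **exceptional**. Their number per hospital does not grow with the market. Section 4 shows when they can be ignored.

We prove the theorem through five lemmas. The first two limit the correlation between payoffs. The next two concern hospitals, who are on the receiving side of DA. The last translates pairwise stability into an inequality.

We start with the effect of one agent on the doctors. For a hospital $j$, let $\Delta_{jd}=U_d(\nu)-U_d(\nu-j)$. For a doctor $j$, let $\Delta_{jd}$ be the amount by which $U_d$ rises when $r_j$ is replaced by $1$. Thus $\Delta_{jd}=U_d(\nu-j)-U_d(\nu)$ for $d\ne j$, and $\Delta_{jj}=1-U_j$. By (F2), all these numbers lie in $[0,1]$. Let $L_j=\sum_d\Delta_{jd}$.

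A rejection chain may pass through any number of doctors. The total utility that they lose along it is nevertheless small.

**Lemma 1.** *Conditional on $\nu$ and the values, $\Pr(L_j>s)\le\exp(-\eta s)$ for every agent $j$ and $s\ge0$. In particular, the conditional means of $L_j$ and $L_j^2$ are at most $1/\eta$ and $2/\eta^2$.*

*Proof.* Run DA, with a fixed order of proposals, on $\nu$ if $j$ is a hospital, and with $j$ staying out if $j$ is a doctor. Condition on the record of this run. Call a doctor *active* if she is held by a hospital at the end, and let $y_d$ be her value for that hospital. The record reveals only that $r_d<y_d$, and the outside options of active doctors remain independent. If $j$ is a doctor, call her active too, with $y_j=1$. Nothing has been revealed about $r_j$.

Now continue the run. If $j$ is a hospital, it rejects the doctor it holds, if any, and all later proposals. If $j$ is a doctor, she starts to propose. By (F4), the continuation ends at the other outcome in the definition of $\Delta_{jd}$. Only active doctors take part, and only one is free at a time.

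Think of the free doctor as sliding down continuously from her current level to the value of the next hospital on her list, or to $0$ if there is none. If she reaches $r_d$, she leaves and the chain ends. Then $L_j$ is the total distance covered. Until someone leaves, the chain follows a path that is determined by the record.

Suppose that this path is longer than $s$, as otherwise $L_j\le s$. Let $z_d$ be the level of active doctor $d$ when the path has covered distance $s$, so that $\sum_d(y_d-z_d)=s$. If $L_j>s$, then $r_d<z_d$ for every active $d$. By (1), each of these independent events has conditional probability at most $1-\eta(y_d-z_d)$. The product is at most $\exp(-\eta s)$. ∎

It follows that no random variable can be strongly correlated with the payoffs of many doctors, once doctors are suitably weighted.

**Lemma 2.** *For every plan there are weights $w_d\ge1/\eta$, with $\sum_d\sqrt{w_d}\le2N/\eta$, that have the following property. For any numbers $t_d$, with $X_d=(t_d-U_d)^+$, and any random variable $Y\in[0,1]$,*

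$$\sum_d\frac{\operatorname{Cov}(X_d,Y)^2}{w_d}\le\frac14 .$$

*Proof.* Let $w_d=1/\eta+\sum_j\mathbb E[L_j\Delta_{jd}]$, where $j$ ranges over all agents. By Lemma 1, $\sum_dw_d\le3N/\eta^2$. The Cauchy–Schwarz inequality gives $\sum_d\sqrt{w_d}\le 2N/\eta$.

The outcome is a function of $N$ independent blocks. The block of a doctor is her outside option. The block of hospital $h$ consists of $\nu(h)$ and the values of all pairs that contain $h$. We use the Efron–Stein inequality in the following form: if $F$ is a square-integrable function of independent blocks and $F_j$ does not depend on block $j$, then $\operatorname{Var}F\le\sum_j\mathbb E(F-F_j)^2$ (Boucheron, Lugosi, and Massart, 2013, Theorem 3.1).

Let $F=\sum_da_dX_d$ for real numbers $a_d$. Let $F_j$ be the same sum computed at $\nu-j$ if $j$ is a hospital, and with $r_j=1$ if $j$ is a doctor. Then

$$(F-F_j)^2\le\Big(\sum_d|a_d|\Delta_{jd}\Big)^2\le L_j\sum_da_d^2\Delta_{jd}.$$

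Hence $\operatorname{Var}F\le\sum_da_d^2w_d$. Take $a_d=\operatorname{Cov}(X_d,Y)/w_d$, and let $S$ be the sum in the statement. Then $S=\operatorname{Cov}(F,Y)$ and $\operatorname{Var}F\le S$. So $S\le\sqrt{S\operatorname{Var}Y}$, and $S\le\operatorname{Var}Y\le1/4$. ∎

We now turn to the hospitals. A doctor who displaces a hospital's current partner may set off a chain that returns to displace her. So she can count on the hospital only if her value to it exceeds $\bar V_h$, although she blocks with it as soon as her value exceeds $V_h$. There is also a second difficulty. A hospital may depend on an interview with a doctor whom it does not hire, because holding her for a while causes a useful rejection. One construction handles both.

Fix $\nu$, the values, the outside options, and a hospital $h$. Let $T$ be an initial segment of $h$'s ranking of the acceptable doctors it interviews. Let $M_T$ be the market obtained from $\nu$ by removing $h$ and deleting, for each $d\in T$, her interviews with the hospitals she ranks below $h$. Let $Z_T$ be the number of doctors in $T$ who find $h$ acceptable and are unmatched in the stable matchings of $M_T$.

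**Lemma 3.**

(a) *If some matching that is stable for $\nu$ does not give $h$ a member of $T$, then $Z_T\le1$.*

(b) *If $Z_T=0$, then no matching that is stable for $\nu$ gives $h$ a member of $T$.*

(c) *If two members of $T$ propose to $h$ when DA is run on $\nu$, then $Z_T\ge2$.*

*Proof.* Note first that if $d\in T$ finds $h$ unacceptable, then her deleted interviews are all with unacceptable hospitals.

(a) In such a matching, each member of $T$ who finds $h$ acceptable has a hospital she ranks above $h$, since otherwise she would block with $h$. Remove $h$ and its partner, if it has one. What remains is stable in $M_T$ without that partner, and it matches all these members of $T$. By (F1) and (F4), restoring the partner leaves at most one of them unmatched.

(b) Let $\nu^T$ be $\nu$ without $h$'s interviews outside $T$. Take a stable matching of $M_T$ and leave $h$ vacant. Each member of $T$ either finds $h$ unacceptable or is matched above $h$, so this matching is stable for $\nu^T$. A matching that is stable for $\nu$ and gives $h$ a member of $T$ would also be stable for $\nu^T$. This contradicts (F1).

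(c) Stop DA when the second member of $T$ proposes to $h$. So far, $h$ has rejected no member of $T$, so no member of $T$ has proposed below $h$. The proposals made to the other hospitals are therefore the beginning of a run of DA in $M_T$. In that run, the two doctors have been rejected by every hospital on their lists. ∎

Let $\psi(y)=\eta^{-1}y\,(1+\log(1/y))$, with $\psi(0)=0$. This function is increasing and concave on $[0,1]$.

**Lemma 4.** *Let $h$ be a hospital.*

(a) *For every plan and every $t\in[0,1]$, $\ \mathbb E(t-V_h)^+\le\psi\big(\mathbb E(t-\bar V_h)^+\big)$.*

(b) *In every realization, at most two interviews $g\in\nu(h)$ satisfy $V_h(\nu-g)<V_h(\nu)$.*

*Proof.* (a) Fix $b\in(0,1]$ and condition on $\nu$ and the values. Let $T$ be the set of doctors whom $h$ interviews and values at $b$ or more. Run hospital-proposing DA in $M_T$, looking at a doctor's outside option only when she receives a proposal. Let $W$ be the set of members of $T$ who receive none.

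If a member of $T$ finds $h$ acceptable and receives a proposal, then that proposal is acceptable too, so she ends up matched. Hence $Z_T$ is the number of $d\in W$ with $r_d<u_{(d,h)}$. Given the run, these events are independent, and by (1) their probabilities $q_d$ are at most $1-\eta$. Let $Q=\prod_{d\in W}(1-q_d)$, which is the conditional probability that $Z_T=0$. The conditional probability that $Z_T\le1$ is

$$Q\Big(1+\sum_{d\in W}\frac{q_d}{1-q_d}\Big)\le Q\Big(1+\frac1\eta\log\frac1Q\Big)\le\psi(Q).$$

By Lemma 3(a), Jensen's inequality, and Lemma 3(b), we have unconditionally

$$\Pr(V_h<b)\le\Pr(Z_T\le1)\le\psi\big(\Pr(Z_T=0)\big)\le\psi\big(\Pr(\bar V_h<b)\big).$$

Now $\mathbb E(t-V_h)^+=\int_0^t\Pr(V_h<b)\,db$, and likewise for $\bar V_h$. Extend both integrands by zero to $[0,1]$ and apply Jensen's inequality again.

(b) Let $g=(d,h)$. If $d$ is unacceptable to $h$ or never proposes to $h$, deleting $g$ does not change the outcome. Suppose that $d$ is acceptable and that two doctors whom $h$ ranks above $d$ propose to $h$. Let $T$ be the set of all interviewed doctors whom $h$ ranks above $d$. By Lemma 3(c), $Z_T\ge2$. The market $M_T$ is the same for $\nu$ and $\nu-g$. So, by Lemma 3(a), $\mu(\nu-g)$ gives $h$ a member of $T$. Then $g$ does not block $\mu(\nu-g)$, which is therefore stable for $\nu$. By (F1), $V_h(\nu-g)\ge V_h(\nu)$. Thus only the interviews with $h$'s two best proposers can satisfy the inequality. ∎

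The next lemma is the only place where the proof of Theorem 1 uses pairwise stability. It says that a doctor and a hospital who could plausibly meet each other's standards rarely fall short of them at the same time. The error term accounts for the side effects of a deviation.

**Lemma 5.** *For every pairwise stable plan there are numbers $\varepsilon_{dh}\ge0$, with*

$$\Big(\sum_d\varepsilon_{dh}^2\Big)^{1/2}\le\frac{7}{2\sqrt\eta}\quad\text{for each }h,$$

*that have the following property. If $(t_d,t_h)\in[0,1]^2$ is plausible for $(d,h)$, then $X=(t_d-U_d)^+$ and $Y=(t_h-\bar V_h)^+$ satisfy*

$$p\,\mathbb E[XY]\le\lambda+\varepsilon_{dh}.$$

*Proof.* Let $e=(d,h)$. Let $O$ be the event that $e\notin\nu$, and let $G$ be the event that $u_e\ge t_d$ and $v_e\ge t_h$. Then $\Pr(G)\ge p$, and $G$ is independent of $\nu$, the outside options, and all other values. In particular, $G$ is independent of $\mathbf 1_OXY$.

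*When the pair interviews.* By (F3), $XY>0$ implies $U_d(\nu-e)<t_d$ and $\bar V_h(\nu-e)<t_h$. These two conditions do not involve the values of $e$. If they hold, $e\in\nu$, and $G$ occurs, then $e\in\mu(\nu)$ by (F5). Since $XY\le1$,

$$p\,\mathbb E[\mathbf 1_{O^c}XY]\le\varepsilon^{(1)}_{dh}:=\Pr(e\in\mu(\nu)).\tag{2}$$

*The deviation.* When $d$ is at capacity, let $f\in\nu(d)$ minimize the probability, given $\nu(d)$, that $f\in\mu(\nu-h)$. This probability is at most $1/k$. When $h$ is at capacity, let $g=(z,h)\in\nu(h)$ minimize the probability, given $\nu(h)$, that $V_h(\nu-g)<V_h(\nu)$. By Lemma 4(b), this probability is at most $2/k$. Note that $g$ and $z$ do not depend on $d$.

When an agent is below capacity, the corresponding deletions are omitted in what follows, and if that agent is $h$ we set $\Delta_{zd}=0$. On $O$, the deviation leads to $\nu'=\nu+e-f-g$. The next two steps take place on $O$.

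*The doctor's gain.* Let $A=U_d(\nu-h-f)$. By (F2) and (F3), $A\le U_d(\nu)$. Since $\nu'-h=\nu-h-f$, we also have $A\le U_d(\nu')$.

Suppose that $G$ occurs and $Y>0$. By (F2) and (F3),

$$v_e>\bar V_h(\nu)\ge\bar V_h(\nu-g-d).$$

Consider $(\nu-g-d)+e$, in which $e$ is the only interview of $d$. There, either $r_d\ge u_e$, or $d$ is matched to $h$ by (F5). In both cases she gets at least $u_e$. By (F3), $U_d(\nu')\ge u_e\ge t_d$. As $(t_d-A)^+\ge X$, we conclude that in all cases

$$U_d(\nu')\ge A+\mathbf 1_GXY .$$

If $f\notin\mu(\nu-h)$, that matching remains stable when $f$ is deleted, so $A=U_d(\nu-h)$. Hence, with $\varepsilon^{(2)}_{dh}=\mathbb E\Delta_{hd}$, the doctor's expected gain before costs is at least

$$p\,\mathbb E[\mathbf 1_OXY]-1/k-\varepsilon^{(2)}_{dh}.\tag{3}$$

*The hospital's gain.* Let $B=V_h(\nu-g-d)$. By (F1)–(F3), $B\le\bar V_h(\nu)$. Since $\nu'-d=\nu-g-d$, we also have $B\le V_h(\nu')$.

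Suppose that $G$ occurs and $U_d(\nu-z)<t_d$. By (F3) and (F2),

$$U_d(\nu'-e)\le U_d(\nu-g)\le U_d(\nu-z)<u_e .$$

If $e\in\mu(\nu')$, then $V_h(\nu')=v_e$. If not, $\mu(\nu')$ is stable for $\nu'-e$, so it gives $d$ less than $u_e$. Since $e$ does not block it, $V_h(\nu')\ge v_e$. Either way, $V_h(\nu')\ge t_h$.

The indicator of $U_d(\nu-z)<t_d$ is at least $(t_d-U_d(\nu-z))^+\ge X-\Delta_{zd}$. Also, $(t_h-B)^+\ge Y$. So in all cases

$$V_h(\nu')\ge B+\mathbf 1_GXY-\Delta_{zd}.$$

Let $\varepsilon^{(3)}_{dh}=\mathbb E\Delta_{zd}$ and $\varepsilon^{(4)}_{dh}=\mathbb E[V_h(\nu-g)-V_h(\nu-g-d)]$. These expectations are over all realizations, and both integrands are nonnegative. By the choice of $g$, the hospital's expected gain before costs is at least

$$p\,\mathbb E[\mathbf 1_OXY]-2/k-\varepsilon^{(3)}_{dh}-\varepsilon^{(4)}_{dh}.\tag{4}$$

*Combining the bounds.* The deviation raises each agent's cost by at most $c$. By pairwise stability, one of (3) and (4) is at most $c$. Adding (2) gives the required inequality, with $\varepsilon_{dh}$ equal to the sum of the four error terms.

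It remains to bound these terms for a fixed $h$. Each lies in $[0,1]$. Summed over $d$, the first is at most $1$. The second and third each sum to at most $1/\eta$ by Lemma 1, since $z$ is a function of $\nu$ alone. So their Euclidean norms are at most $1$, $1/\sqrt\eta$, and $1/\sqrt\eta$.

For the fourth, let $J_d$ be the indicator of $r_d=1$, and let $\pi_d=\mathbb EJ_d\in[\eta,1)$. A doctor with $r_d=1$ makes no proposals, so

$$\operatorname{Cov}\big(V_h(\nu-g),J_d\big)=-\pi_d\,\varepsilon^{(4)}_{dh}.$$

The $J_d$ are independent, so Bessel's inequality gives

$$\sum_d\frac{\pi_d}{1-\pi_d}\big(\varepsilon^{(4)}_{dh}\big)^2\le\operatorname{Var}V_h(\nu-g)\le\frac14 .$$

The fourth norm is thus at most $1/(2\sqrt\eta)$. The triangle inequality completes the proof. ∎

We can now choose the standards.

*Proof of Theorem 1.* If $\alpha>1$, set every standard equal to $1$. Otherwise, take the weights $w_d$ from Lemma 2 and let

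$$\ell=1+\log\frac1{\eta\alpha},\qquad\beta=\eta\sqrt{\alpha/\ell},\qquad\theta_d=\frac{\lambda+4\sqrt{w_d/K}}{p\beta}.$$

Let $t_d$ be the largest $t\in[0,1]$ with $\mathbb E(t-U_d)^+\le\theta_d$. Let $t_h$ be the largest $t\in[0,1]$ with $\mathbb E(t-\bar V_h)^+\le\beta$. By continuity, equality holds whenever the standard is below $1$.

For (i), the doctors contribute at most

$$\sum_d\theta_d\le N\eta\alpha/\beta=N\sqrt{\alpha\ell}.$$

By Lemma 4(a), each hospital contributes at most

$$\psi(\beta)\le\sqrt{\alpha/\ell}\,\Big(\ell+\tfrac12\log\ell\Big)\le2\sqrt{\alpha\ell}.$$

The total is at most $N\Phi_K$.

For (ii), fix $h$. Let $X_d=(t_d-U_d)^+$, let $Y=(t_h-\bar V_h)^+$, and let

$$\rho_d=\frac{\varepsilon_{dh}+|\operatorname{Cov}(X_d,Y)|}{\sqrt{w_d}}.$$

Since $w_d\ge1/\eta$, Lemmas 2 and 5 give $(\sum_d\rho_d^2)^{1/2}\le7/2+1/2=4$.

Suppose that $(d,h)$ is exceptional. Then both standards are below $1$, and $(t_d,t_h)$ is plausible. By Lemma 5,

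$$\lambda+4\sqrt{w_d/K}=p\,\mathbb EX_d\,\mathbb EY\le p\,\mathbb E[X_dY]+|\operatorname{Cov}(X_d,Y)|\le\lambda+\rho_d\sqrt{w_d}.$$

So $\rho_d\ge4/\sqrt K$, which can hold for at most $K$ doctors.

Finally, paying each agent the shortfall from that agent's standard satisfies the constraints in the definition of $I$ for all pairs that are not exceptional. ∎

## 4. Markets That Ensure Stability

We give two conditions under which the exceptional pairs contribute little to instability. We then show that the results cannot be improved in several natural directions.

### 4.1 Thick Markets

A market is **$(m,\delta)$-thick** if the doctors can be partitioned into at most $N/m$ groups with the following property. For any $d$ and $d'$ in the same group and any $h$, if $(a,b)$ is plausible for $(d,h)$, then $(a-\delta,b-\delta)$ is plausible for $(d',h)$.

The hospitals may all be different, and the number of groups may grow in proportion to $N$. Doctors in a group may have different costs, capacities, and distributions of outside options, and the plan need not treat them alike.

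For instance, suppose that values are Lipschitz functions of a doctor's characteristics in $[0,1]^s$, with pair-specific shocks whose distribution does not depend on the doctor. Then the market is $(m,\delta)$-thick with $\delta=O((m/N)^{1/s})$. This covers common preferences, tiers, and bounded versions of the model with quality and fit that Manjunath and Morrill simulate.

**Theorem 2.** *In an $(m,\delta)$-thick market, every pairwise stable plan satisfies, for every $K\ge1$,*

$$\frac{\mathbb EI}{N}\le\Phi_K+\frac Km+\delta .$$

*In particular, for $\lambda\le1/2$ and $m\ge2$, with a constant $C$ that depends only on $p$ and $\eta$,*

$$\frac{\mathbb EI}{N}\le C\Big(\sqrt{\lambda\log(1/\lambda)}+m^{-1/5}\sqrt{\log m}\Big)+\delta .$$

*Proof.* Take the standards from Theorem 1. In each group, select the $K$ doctors with the lowest standards, or the whole group if it is smaller. Raise their standards to $1$. Then add $\delta$ to every agent's standard. The expected total shortfall rises by at most $KN/m+\delta N$.

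Suppose that some $(d,h)$ has a plausible $(a,b)$ that strictly exceeds both new standards. Then $d$ was not selected, so $K$ other doctors in her group were. Let $d'$ be one of them, or $d$ herself. In terms of the original standards, $a-\delta>t_d\ge t_{d'}$ and $b-\delta>t_h$. Moreover, $(a-\delta,b-\delta)$ is plausible for $(d',h)$. So $h$ is in $K+1$ exceptional pairs, a contradiction.

Hence $I$ is at most the total shortfall from the new standards. For the second bound, take $K=\lceil m^{4/5}\rceil$. ∎

Combining this with Proposition 1(a) gives the case that motivated the study of hoarding.

**Corollary 1.** *Suppose interviews are free, doctors accept all invitations, and each hospital can hold $l\ge2$ interviews. Consider any sequence of markets with fixed $l$, $p$, and $\eta$, in which $m\to\infty$ and $\delta\to0$. For every choice of Nash equilibria of the hospitals' game,*

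$$\limsup\ \mathbb EI/N=O\Big(\sqrt{(\log l)/l}\Big).$$

The markets in Section 1.2 form such a sequence once the doctors' capacities are lifted. With naive scheduling, all hospitals then interview the same $l$ doctors, and the share of filled positions tends to zero.

### 4.2 Price-Taking Agents

Exceptional pairs can matter because a hospital may refuse an interview in order to manipulate DA. Suppose instead that agents value an additional interview by taking the equilibrium payoffs as given, as in a portfolio problem (Chade and Smith, 2006). Say that a plan is **saturated** if, for every pair $e=(d,h)$,

$$\min\Big\{\mathbb E\big[\mathbf 1_{e\notin\nu}\,\mathbf 1_{v_e>V_h}(u_e-U_d)^+\big],\ \ \mathbb E\big[\mathbf 1_{e\notin\nu}\,\mathbf 1_{u_e>U_d}(v_e-V_h)^+\big]\Big\}\le\lambda .$$

That is, no omitted interview has an option value above $\lambda$ for both parties.

Saturation can also follow from fully strategic behavior. Suppose there are no caps, and every interview matching has a unique stable matching, as when one side shares a ranking of the other. Then $V_h=\bar V_h$. By (F3) and (F5), the gains from adding $e$ are at least the two expressions above. So every pairwise stable plan is saturated.

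**Theorem 3.** *In every market, every saturated plan satisfies $\mathbb EI/N\le\Phi_K+2K\lambda/p$ for every $K\ge1$. In particular, for fixed $p$ and $\eta$ and $0<\lambda\le 1/2$,*

$$\mathbb EI/N=O\Big(\lambda^{1/5}\sqrt{\log(1/\lambda)}\Big).$$

*Proof.* In the notation of Lemma 5, both integrands in the definition of saturation are at least $\mathbf 1_O\mathbf 1_GXY$. So $p\,\mathbb E[\mathbf 1_OXY]\le\lambda$. Inequality (2) holds for every plan. Thus the conclusion of Lemma 5 holds, and with it the conclusion of Theorem 1.

For an exceptional pair $e=(d,h)$, let $s_e=0$ if $e\in\nu$. Otherwise let $s_e$ be the supremum of $(\min\{a-U_d,\ b-V_h\})^+$ over its plausible $(a,b)$. Conditional on everything except the values of $e$, each of the two integrands has mean at least $p\,s_e$. Hence $\mathbb Es_e\le\lambda/p$.

Pay every agent the shortfall from that agent's standard, and also pay $s_e$ to both members of each exceptional pair $e$. This satisfies all the constraints in the definition of $I$. There are at most $KN$ exceptional pairs, which gives the first bound. For the second, take $K=\lceil\lambda^{-4/5}\rceil$. ∎

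### 4.3 Limits of the Results

**Proposition 2.** *For every $p$, each of the following occurs in arbitrarily large markets with no caps, under a voluntary, pairwise stable plan.*

(a) *For any given $c\in(0,1/100]$: $\eta=1/10$, the market is $(N/2,0)$-thick, and $\mathbb EI\ge N\sqrt c/15$.*

(b) *Interviews are free, $\eta=1/10$, and $\mathbb EI\ge N/100$.*

(c) *Interviews are free, the market is $(N/4,0)$-thick, all outside options are zero, and $I\ge N/28$.*

*That is, the dependence on $\lambda$ in Theorem 2 is tight up to the logarithm, and neither thickness nor assumption (1) can be dropped from it.*

*Proof.* In (a) and (b), outside options are distributed as in Section 1.2. Values that we do not specify are $(0,0)$.

(a) Let $\theta=\sqrt{c/2}$ and let $n$ be large. There are two regions, with hospital counts rounded to integers.

- The East has $n$ doctors and $(0.9-\theta)n$ hospitals. Within it, $u_e=1$ and $v_e$ is uniform on $[0,1]$.
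- The West has $n$ doctors and $(0.9+\theta)n$ hospitals. Within it, $v_e=1$ and $u_e$ is uniform on $[1-\theta,1]$.

An eastern doctor and a western hospital have values $(1/2,1/2)$. Interviews are free within a region and cost each party $c$ across regions. Agents on the same side share a tie-breaking order. The plan consists of all interviews within each region.

In each region one side shares a ranking, so the stable matching is unique. By (F3), the plan is voluntary.

In the East, $(\theta+o(1))n$ doctors with $r_d<1$ are unmatched, with high probability. Who they are is independent of the exact level of $r_d$, so a share $8/9+o(1)$ of them have $r_d=0$. In the West, at most $(0.9+o(1))n$ doctors have $r_d<1$, and all doctors with $r_d<1-\theta$ are matched, again with high probability. So the number of vacancies there is between $(\theta-o(1))n$ and $(1.1\theta+o(1))n$.

By symmetry, a given eastern doctor is unmatched with $r_d<1$ with probability at most $2\theta$. A given western hospital is vacant with probability at most $2\theta$. These events are independent, and the doctor gains from interviewing with the hospital only if both occur. Her expected gain is therefore at most $2\theta^2=c$, so the plan is pairwise stable.

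Pair the unmatched eastern doctors who have $r_d=0$ with distinct vacant western hospitals. Each such pair needs a subsidy of $1/2$. For large $n$, this gives $\mathbb EI\ge0.4\,\theta n\ge N\sqrt c/15$.

(b) Take disjoint copies of the following market, in which the entries are $(u_e,v_e)$.

| | $h_1$ | $h_2$ |
|---|---|---|
| $d_1$ | $(1,\,1/2)$ | $(1/2,\,1)$ |
| $d_2$ | $(1/2,\,1)$ | $(1,\,1/2)$ |

In each copy, the plan omits only $(d_2,h_2)$. Hospital $h_2$ hires $d_1$ exactly when both outside options are below $1/2$, so its expected payoff is $0.85^2=0.7225$. If it also interviewed $d_2$, each doctor would stay with her favorite hospital, and $h_2$ would expect $0.45$. So the plan is pairwise stable.

It is also voluntary. Hospital $h_1$ expects $0.9175$, and would expect $0.85$ or $0.45$ after a cancellation. Hospital $h_2$ has only one interview, and doctors do not gain from cancelling, by (F3).

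With probability $0.08$, doctor $d_1$ has outside option $1$ and $d_2$ has outside option $0$. Then $h_2$ is vacant and $d_2$ gets $1/2$, so this pair needs a subsidy of $1/2$. This gives $0.04$ for every four agents.

(c) There are $n$ doctors and $n$ hospitals of each type $j\in\{0,1,2\}$, with indices taken modulo $3$, and $n$ extra doctors. A doctor of type $j$ values hospitals of types $j$, $j+1$, and $j+2$ at $1$, $2/3$, and $1/3$. They value her at $1/2$, $1/2$, and $1$, respectively. A hospital of type $j$ breaks the tie between types $j-1$ and $j$ in favor of $j-1$. An extra doctor has values $(1,3/4)$ with every hospital.

The plan divides the regular agents into $n$ complete blocks, each with one doctor and one hospital of each type. Extra doctors have no interviews. DA matches each doctor of type $j$ with the hospital of type $j$ in her block. She gets $1$ and cannot gain from any deviation.

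If an extra doctor adds an interview, the matching that gives every hospital $1$ is still stable and leaves her unmatched. By (F1), she does not gain. So the plan is pairwise stable.

If a hospital cancels one interview, then either the original matching or the one that shifts every doctor in its block from type $j$ to type $j+1$ remains stable. Both give it $1/2$, so by (F1) the plan is voluntary. Finally, pair the extra doctors with distinct hospitals. Each pair needs a subsidy of $1/4$, and $N=7n$. ∎

## 5. Conclusion

The stability of the residency match is usually credited to its clearinghouse, but it also depends on interviews that no one coordinates. We have shown that in thick markets with uncertain outside options, self-interest supplies nearly all of the coordination that is needed. The number of interviews per agent that this requires does not grow with the market.

This changes the policy comparison. With naive scheduling, what matters is the ratio of the two sides' capacities, and capping doctors is a remedy. In equilibrium, our guarantee depends only on the smallest capacity and the largest cost. As far as stability is concerned, the possible gain from capping doctors vanishes as hospitals become able to interview more. The case for caps is strongest when hospitals have few interviews, or when they have not yet learned which candidates are likely to come, as may happen just after a change in format.

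Several questions remain open. We have assumed one position per hospital, commonly known priors, and truthful rank-order lists. We do not know whether the first half of (1) would suffice on its own, or whether the exponent in Theorem 3 can be raised to $1/2$.

## Appendix A. Existence of Equilibrium

*Proof of Proposition 1.* (a) The game is finite, so it has a Nash equilibrium in mixed strategies, and any such equilibrium is a plan. Doctors are never at capacity. So a deviation by $(d,h)$, or a cancellation by $h$, is a unilateral change in $h$'s strategy and cannot benefit $h$. By (F3), a doctor does not gain by cancelling a free interview.

(b) For $x\in[0,1]^{D\times H}$, consider the plan that schedules each pair $e$ independently with probability $x_e$. For an agent $i$ in $e$, let $b_{ie}(x)$ be the difference between $i$'s expected match payoffs at $\nu+e$ and at $\nu-e$, less $i$'s cost for $e$. This is continuous in $x$ and at most $1$. Consider the map

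$$x_e\mapsto x_e+\min_{i\in e}\big(b_{ie}(x)-\varphi_i\big),\qquad\varphi_i\mapsto\varphi_i+\sum_{e\ni i}x_e-k_i,$$

with the first coordinates projected onto $[0,1]$ and the second onto $[0,2]$. By Brouwer's theorem, it has a fixed point $(x,\varphi)$.

If $x_e<1$, then $b_{ie}\le\varphi_i$ for some $i\in e$, so the plan is pairwise stable. If $x_e>0$, then $b_{ie}\ge\varphi_i$ for both agents in $e$, so it is voluntary.

We cannot have $\varphi_i=2$, since then $x_e=0$ for all $e\ni i$ and the map would lower $\varphi_i$. Hence $\sum_{e\ni i}x_e\le k_i$, with equality if $\varphi_i>0$. It follows that

$$\varphi_ik_i\le\sum_{e\ni i}x_eb_{ie}.$$

The right side is at most the expected sum, over $e\in\nu(i)$, of $i$'s loss in match payoff from deleting $e$. A doctor can lose only by deleting the interview that leads to her match. By Lemma 4(b), a hospital can lose by deleting at most two of its interviews. Each loss is at most $1$, so $\varphi_i\le2/k_i\le2/k$. ∎
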